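\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\dH}{d_{\rm H}}

\begin{document}
\title{Sharp conditions for generative bootstrap processes}
\author{Claude}
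\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which resampling laws make the generative bootstrap process consistent for every uniformly bounded Donsker class. For an atomless data distribution and an arbitrary fitted law, this happens exactly when the fitted law is weakly consistent and the resample satisfies a contiguity condition on nonnegative functions. For nonrandom atomless laws and for smoothed bootstraps, the condition reduces to an explicit bound on excess mass at the scale $n^{-1/2}$. We also prove a Gin\'e--Zinn theorem that contains both Efron's bootstrap and the dominated generative bootstrap of Lin and Han. A Hellinger error $o_p(n^{-1/4})$ suffices for it, and this rate is sharp. At slower rates, we identify exactly the classes for which consistency is guaranteed. As an application, we find the early-stopping threshold for diffusion bootstraps.
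\end{abstract}

\section{Introduction}

A bootstrap is specified by the law from which it resamples. \citet{efron} uses the empirical measure, and the parametric and smoothed bootstraps use a fitted distribution. The generative bootstrap of \citet{tran} uses the output of a trained generator; see also \citet{liang}. This paper asks which such laws reproduce the fluctuations of the empirical process whenever that process has a Gaussian limit.

Let $Z_1,\ldots,Z_n$ be i.i.d.\ with law $P$ on a Polish space $\cX$. Write $\bP_n$ for their empirical measure and $\bG_n:=\sqrt n(\bP_n-P)$. A class $\cF$ is \emph{$P$-Donsker} if $\bG_n$ converges weakly in $\ell^\infty(\cF)$ to a tight $P$-Brownian bridge $\bG_P$. Let $\cO$ be the $\sigma$-field of the data and the training randomness, and let $Q_n$ be an $\cO$-measurable probability measure. Given $\cO$, draw $\tilde Z_1,\ldots,\tilde Z_n$ independently from $Q_n$, with empirical measure $\tilde\bP_n$, and put $\tilde\bG_n:=\sqrt n(\tilde\bP_n-Q_n)$. We call $Q_n$ \emph{consistent for $\cF$} if $\bG_P$ is tight in $\ell^\infty(\cF)$ and
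\[
\sup_{h\in{\rm BL}_1(\ell^\infty(\cF))}\big|\E[h(\tilde\bG_n)\mid\cO]-\E h(\bG_P)\big|=o_p(1),
\]
where ${\rm BL}_1$ is the set of $1$-Lipschitz functions bounded by one. We call $Q_n$ \emph{universally consistent} if it is consistent for every uniformly bounded $P$-Donsker class.

\citet{gz90} proved that $Q_n=\bP_n$ is consistent for $\cF$ if and only if $\cF$ is $P$-Donsker, and \citet{pw} treated exchangeable weights. For other resampling laws, the usual approach strengthens the assumption on $\cF$ to a uniform Donsker property \citep{gz91,sw,tang}; for the smoothed bootstrap, see also \citet{gr}. Arbitrary bounded Donsker classes are known to be admissible along contiguous paths, on which the Hellinger distance to $P$ is $O(n^{-1/2})$ \citep[Theorem~3.10.12]{vw}.

The closest work is \citet{lh}. For a fixed class, they reduce consistency to convergence of covariances and equicontinuity of $\tilde\bG_n$. They then prove universal consistency when $Q_n$ is weakly consistent and $\|dQ_n/dP\|_\infty=O_p(1)$. If in addition $P\le DQ_n$ with nonvanishing probability, they obtain the Gin\'e--Zinn equivalence (their Corollary~2.6). These conditions are only sufficient. They exclude Efron's bootstrap, and any generator that places mass outside the support of $P$. For such generators, \citet{lh} use another dominating measure or assume a finite uniform entropy integral.

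We replace these conditions by sharp ones. Theorem~\ref{thm:main} characterizes universal consistency for atomless $P$, with no assumption on $Q_n$. Theorem~\ref{thm:excess} gives an explicit criterion, which is exact for nonrandom atomless laws and for smoothed bootstraps. Theorem~\ref{thm:reverse} supplies the converse half of the Gin\'e--Zinn theorem at the optimal rate. Theorem~\ref{thm:rate} gives the exact trade-off between the accuracy of $Q_n$ and the complexity of $\cF$. Like the sufficient conditions of \citet{lh}, all our results concern uniformly bounded classes.

Section~\ref{sec:main} states the general results and Section~\ref{sec:app} applies them to generative models. Proofs and auxiliary lemmas are in the appendices.

\paragraph*{Notation.}
We write $\mu f=\int f\,d\mu$ and $\|x\|_\cF=\sup_{f\in\cF}|x(f)|$. The symbols $\Pr$, $o_p$ and $O_p$ refer to the joint law of all variables. Put $\rho(f,g)^2=\Var_P(f-g)$ and $\cF_\delta=\{f-g:f,g\in\cF,\ \rho(f,g)<\delta\}$. The Hellinger distance is normalized by $\dH^2(\mu,\nu)=\frac12\int(\sqrt{d\mu}-\sqrt{d\nu})^2$, so that $\dH^2\le\dTV$ and $2\dH^2\le D_{\rm KL}$. For a Markov kernel $K$, let $\mu K=\int K(z,\cdot)\,d\mu(z)$. The law $Q_n$ is \emph{weakly consistent} if $(Q_n-P)h=o_p(1)$ for every bounded continuous $h$.

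\paragraph*{A note on measurability conventions.}
From now on, a \emph{class} is a nonempty, countable, uniformly bounded family of Borel functions. Pointwise measurable classes are covered by passing to a countable subclass. In particular, our counterexamples do not rely on any failure of measurability.

\section{Main theory}\label{sec:main}

We start from Theorem~2.1 and Proposition~A.1 of \citet{lh}, which involve only the measurable structure of $\cX$. In sequential form, they say the following. If $\bG_P$ is tight, then $Q_n$ is consistent for $\cF$ if and only if
\begin{align}
&\operatorname{Cov}_{Q_n}(f,g)=\operatorname{Cov}_P(f,g)+o_p(1)\quad\text{for all }f,g\in\cF,\label{eq:cov}\\
&\|\tilde\bG_n\|_{\cF_{\delta_n}}=o_p(1)\quad\text{for every }\delta_n\downarrow0.\label{eq:cae}
\end{align}

\subsection{Characterization of universal consistency}\label{sec:char}

Define the square roots of the two empirical measures by
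\[
\bS_n:=\sum_x\bP_n(\{x\})^{1/2}\delta_x,\qquad
\tilde\bS_n:=\sum_x\tilde\bP_n(\{x\})^{1/2}\delta_x .
\]
In the absence of ties, these equal $\sqrt n\,\bP_n$ and $\sqrt n\,\tilde\bP_n$.

\begin{definition}[Root contiguity]
The sequence $Q_n$ is \emph{root contiguous} to $P$ if, for every decreasing sequence $\cG_1\supseteq\cG_2\supseteq\cdots$ of classes of $[0,1]$-valued functions,
\[
\|\bS_n\|_{\cG_n}=o_p(1)\quad\Longrightarrow\quad\|\tilde\bS_n\|_{\cG_n}=o_p(1).
\]
\end{definition}

For atomless $P$ and $Q_n$, the condition says that a family of sets, or of $[0,1]$-valued weights, cannot capture of the order of $\sqrt n$ resampled points if it captures only $o_p(\sqrt n)$ data points. It involves no centering, cancellation or Gaussian limit.

\begin{theorem}[Characterization of universal consistency]\label{thm:main}
If $Q_n$ is weakly consistent and root contiguous to $P$, then it is universally consistent. If $P$ is atomless, both conditions are also necessary.
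\end{theorem}

It is classical that the non-Gaussian part of an empirical process is governed by sums of absolute values \citep{gz84,tal}. Theorem~\ref{thm:main} shows that such sums also decide whether the Donsker property passes to a resample. The condition has to involve the resample, as the next example shows.

\begin{proposition}[First-order conditions do not suffice]\label{prop:first}
Let $P$ be the uniform product law on $[0,1]^{\mathbb N}$, and let $Q_n$ be the product of the empirical marginals. Then $Q_n$ is weakly consistent and $\E\|Q_n\|_\cG\le\E\|\bP_n\|_\cG$ for every class $\cG$. Yet $Q_n$ is not universally consistent.
\end{proposition}

\subsection{Explicit conditions through excess mass}\label{sec:excess}

For $L\ge1$, the excess mass of $\mu$ over $L\nu$ is
\[
e_L(\mu\mid\nu):=(\mu-L\nu)^+(\cX)=\sup_A\{\mu(A)-L\nu(A)\}.
\]
This is the $E_\gamma$, or hockey-stick, divergence of information theory \citep{sv}. Since $q\le2(\sqrt q-\sqrt p)^2+2p$,
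\begin{equation}\label{eq:hell}
e_2(\mu\mid\nu)\le4\dH^2(\mu,\nu).
\end{equation}

\begin{definition}[Essential domination]
For possibly random probability measures, write $\mu_n\preceq\nu_n$ if, for every $\eta>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Pr\{\sqrt n\,e_L(\mu_n\mid\nu_n)>\eta\}=0.
\]
\end{definition}

We compare $Q_n$ with $\bP_nK_n$, where the $K_n$ are nonrandom Markov kernels. The choice $K_n(z,\cdot)=P$ gives $\bP_nK_n=P$, and $K_n(z,\cdot)=\delta_z$ gives $\bP_n$. A convolution kernel gives a kernel density estimator.

\begin{theorem}[Excess-mass criterion]\label{thm:excess}
\leavevmode
\begin{enumerate}
\item[(i)] If $Q_n$ is weakly consistent, $Q_n\preceq\bP_nK_n$ and $PK_n\preceq P$, then $Q_n$ is universally consistent.
\item[(ii)] Suppose that $P$ and all the $K_n(z,\cdot)$ are atomless and that $\bP_nK_n\preceq Q_n$. If $Q_n$ is universally consistent, then $PK_n\preceq P$.
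\end{enumerate}
\end{theorem}

\begin{corollary}[Nonrandom laws and smoothed bootstraps]\label{cor:exact}
Let $P$ be atomless. Let $Q_n$ be either a nonrandom atomless law, or $\bP_nK_n$ with all $K_n(z,\cdot)$ atomless. Then $Q_n$ is universally consistent if and only if its mean $\bar Q_n:=\E Q_n$ converges weakly to $P$ and
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sqrt n\,e_L(\bar Q_n\mid P)=0.
\]
\end{corollary}

Thus a bandwidth may tend to zero arbitrarily fast, and $Q_n$ need not converge in total variation. Theorem~\ref{thm:excess} also shows how far the bounded likelihood ratio of \citet{lh} can be relaxed.

\begin{corollary}[Hellinger and moment criteria]\label{cor:hell}
Each of the following implies universal consistency:
\begin{enumerate}
\item[(i)] $\dH(Q_n,P)=o_p(n^{-1/4})$; in particular, the total variation distance or either Kullback--Leibler divergence is $o_p(n^{-1/2})$;
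\item[(ii)] $Q_n$ is weakly consistent, $Q_n\ll P$, and $\|dQ_n/dP\|_{L^{s_n}(P)}=O_p(1)$, where $s_n\ge1\vee c\log n$ for some $c>0$.
\end{enumerate}
Both are sharp. If $P$ is atomless and $1\le s_n=o(\log n)$, there are nonrandom $Q_n\ll P$ with $\dH(Q_n,P)\le n^{-1/4}$ and $\|dQ_n/dP\|_{L^{s_n}(P)}\le2$ that are not universally consistent.
\end{corollary}

\subsection{A Donsker characterization without measure domination}\label{sec:donsker}

For the converse direction, the excess mass need only be $O(n^{-1/2})$.

\begin{theorem}[Reverse transfer]\label{thm:reverse}
Suppose that, for some positive integer $L$,
\begin{equation}\label{eq:rev}
\liminf_{n\to\infty}\Pr\{\sqrt n\,e_L(\bP_nK_n\mid Q_n)\le L\}>0,\qquad
\limsup_{n\to\infty}\sqrt n\,e_L(P\mid PK_n)\le L.
\end{equation}
If $\bG_P$ is tight and \eqref{eq:cae} holds, then $\cF$ is $P$-Donsker.
\end{theorem}

Theorems~\ref{thm:excess} and~\ref{thm:reverse}, together with \eqref{eq:hell}, give the following.

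\begin{corollary}[Gin\'e--Zinn theorem for generative bootstraps]\label{cor:gz}
Assume \eqref{eq:rev} and the hypotheses of Theorem~\ref{thm:excess}(i). Then $Q_n$ is consistent for a class if and only if that class is $P$-Donsker. In particular, this equivalence holds whenever $\dH(Q_n,P)=o_p(n^{-1/4})$.
\end{corollary}

With $K_n(z,\cdot)=P$ and zero excess mass, this is Corollary~2.6 of \citet{lh}. With $K_n(z,\cdot)=\delta_z$ and $Q_n=\bP_n$, it is the in-probability theorem of \citet{gz90} for bounded classes. By \eqref{eq:hell}, Theorem~\ref{thm:reverse} applies as soon as $\dH(Q_n,P)=O_p(n^{-1/4})$. No slower rate will do.

\begin{proposition}[Sharpness of the reverse transfer]\label{prop:sharp}
Let $P$ be atomless and let $0<b_n\to\infty$. There are nonrandom laws $Q_n$ with $\dTV(Q_n,P)\le b_n/\sqrt n$ that are consistent for a class which is not $P$-Donsker.
\end{proposition}

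\subsection{Slower rates and the complexity of the class}\label{sec:rate}

When $Q_n$ converges more slowly, the class must be restricted. With independent Rademacher signs $\varepsilon_i$, put
\[
\cR_\cF(k):=\sup_{x_1,\ldots,x_k\in\cX}\E\sup_{f\in\cF}\Big|\sum_{i=1}^k\varepsilon_if(x_i)\Big|.
\]

\begin{theorem}[Trade-off between rate and complexity]\label{thm:rate}
Let $\cF$ be $P$-Donsker, and let $r_n\to0$ with $1/n\le r_n\le1$. The following are equivalent:
\begin{enumerate}
\item[(i)] every $Q_n$ with $\dH^2(Q_n,P)=O_p(r_n)$ is consistent for $\cF$;
\item[(ii)] every nonrandom $Q_n$ with $\dTV(Q_n,P)\le r_n$ is consistent for $\cF$;
\item[(iii)] $\cR_\cF(\lceil nr_n\rceil)=o(\sqrt n)$.
\end{enumerate}
Moreover, every $Q_n$ with $\dTV(Q_n,P)=o_p(1)$ is consistent for $\cF$ if and only if $\cR_\cF(k)=O(\sqrt k)$.
\end{theorem}

\begin{remark}
Worst-case averages of this type also underlie the uniform Donsker theory of \citet{gz91}. The last assertion strictly extends Lemma~3.5 of \citet{lh}. Their finite uniform entropy integral implies both the Donsker property and $\cR_\cF(k)=O(\sqrt k)$. To see that the extension is strict, take the ellipsoid $\{\sum_ja_j\ind_{A_j}:\sum_ja_j^2\le1\}$ over infinitely many disjoint nonempty sets \citep[cf.][]{dudley}. It is Donsker by the central limit theorem in $\ell^2$, and $\cR_\cF(k)\le\sqrt k$. Under the uniform law on $d$ points from different $A_j$, covering it at radius $1/(2\sqrt d)$ takes at least $2^d$ balls. Hence its uniform entropy integral diverges.
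\end{remark}

\section{Applications to generative models}\label{sec:app}

\subsection{Score-based diffusion models}

Let $N_t(z,\cdot):={\rm N}(e^{-t}z,(1-e^{-2t})I_p)$ be the Ornstein--Uhlenbeck kernel on $\mathbb R^p$, and let $\tau_n\downarrow0$ be the early-stopping time. A well-generalizing sampler has law close to $PN_{\tau_n}$. A sampler that memorizes the data, by exactly reversing the noising of $\bP_n$, has law $\bP_nN_{\tau_n}$. The same criterion governs both.

\begin{corollary}[Early-stopping threshold]\label{cor:diff}
Let $P$ be atomless. Suppose that either $\dH(Q_n,PN_{\tau_n})$ or $\dH(Q_n,\bP_nN_{\tau_n})$ is $o_p(n^{-1/4})$. Then $Q_n$ is universally consistent if and only if $PN_{\tau_n}\preceq P$. This condition is equivalent to
\begin{enumerate}
\item[(i)] $\tau_n=o(1/n)$, when $P$ is uniform on $[0,1]^p$;
\item[(ii)] $\tau_n=O(1/\log n)$, when $P={\rm N}(0,\sigma^2)$ with $0<\sigma<1$.
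\end{enumerate}
\end{corollary}

Under the assumptions of Lemma~3.4 of \citet{lh}, that lemma and its proof give $D_{\rm KL}(PN_{\tau_n}\|Q_n)\le\mathcal E_n+O(e^{-2T_n})$. Here $\mathcal E_n$ is the integrated squared score error and $T_n$ is the time horizon. The first alternative in Corollary~\ref{cor:diff} therefore holds if $\mathcal E_n+e^{-2T_n}=o_p(n^{-1/2})$. Without any rate, the same lemma gives total-variation consistency. Theorem~\ref{thm:rate} then extends their diffusion theorem to every Donsker class with $\cR_\cF(k)=O(\sqrt k)$.

\subsection{Learning-theoretic review and discussion}

For a likelihood-based generator, Corollary~\ref{cor:gz} asks only that $D_{\rm KL}(P\|Q_n)=o_p(n^{-1/2})$. It needs no matching of supports and no bound on Jacobians. The minimax Hellinger rate $n^{-\beta/(2\beta+p)}$ for $\beta$-smooth densities meets this threshold exactly when $\beta>p/2$; see \citet{wang} for triangular flows that attain the rate. We prove no training rates here.

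Wasserstein accuracy cannot play the same role. A nonrandom atomless law singular to an atomless $P$ has excess mass one. By Corollary~\ref{cor:exact}, a sequence of such laws is never universally consistent, however small its Wasserstein error. Some restriction on the class, such as those in the WGAN theorem of \citet{lh}, is therefore unavoidable. Their class-specific theorems under Wasserstein consistency, or under domination by a measure other than $P$, are not superseded by our results.

\appendix

\section{Proofs of the main results}

Let $\varepsilon_i$ be Rademacher variables and $\gamma_i$ standard normal variables, all independent of each other and of everything else. For $X_i$ i.i.d.\ with law $\mu$ and empirical process $\bG_m^\mu$, set
\[
R_m(\mu,\cH):=\E\sup_{h\in\cH}\Big|\sum_{i=1}^m\varepsilon_ih(X_i)\Big|,\qquad
\cH^\mu:=\{h-\mu h:h\in\cH\}.
\]
For a finite measure $\mu$, let $\Psi(\mu,\cH)$ be the same expectation with the sum taken over a Poisson process of intensity $\mu$. When $\mu$ or $\cH$ depends on $\cO$, these expectations are conditional on $\cO$. Deleting terms cannot increase a Rademacher average. Symmetrization \citep[Lemma~2.3.6]{vw} gives, for arbitrary constants $c_h$,
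\begin{equation}\label{eq:sym}
\tfrac12R_m(\mu,\cH^\mu)\le\sqrt m\,\E\|\bG_m^\mu\|_\cH\le2R_m(\mu,\{h-c_h:h\in\cH\}).
\end{equation}
By Lemma~\ref{lem:T}, universal consistency follows from weak consistency and the following transfer property.
\begin{quote}
(T) For every decreasing sequence of classes $\cH_n$ bounded by one, $R_n(P,\cH_n)=o(\sqrt n)$ implies $R_n(Q_n,\cH_n)=o_p(\sqrt n)$.
\end{quote}

All partitions are finite and Borel. A partition \emph{resolves} a sample if distinct values in the sample lie in distinct cells. A Polish space has a refining sequence of partitions that separates points. So any random finite sample is resolved, with probability as close to one as we wish, by some nonrandom partition. By refining further, we can make finitely many bounded functions nearly constant on each cell. If $P$ is atomless, we can also make all cell probabilities small.

\subsection{Proofs of the results in Section~\ref{sec:char}}

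\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
We verify (T). Let $\cH_n$ satisfy its hypothesis.

\emph{Step 1: Gaussian multipliers.} For a finitely supported measure $\mu$, put
\[
\Phi(\mu,\cH):=\E_\gamma\sup_{h\in\cH}\Big|\sum_x\gamma_x\,\mu(\{x\})h(x)\Big|.
\]
A sum of $k$ independent standard normals has the law of $\sqrt k\,\gamma_1$. Hence $\Phi(\bS_n,\cH)=\E_\gamma\sup_h|n^{-1/2}\sum_i\gamma_ih(Z_i)|$, and likewise for $\tilde\bS_n$. The multiplier inequality \citep[Lemma~2.9.1]{vw} gives, for $1\le n_0\le n$ and a universal constant $C$,
\[
\E\Phi(\bS_n,\cH_n)\le\frac{2n_0}{\sqrt n}\E\max_{i\le n}|\gamma_i|+C\max_{n_0\le k\le n}\frac{R_k(P,\cH_n)}{\sqrt k}.
\]
Since $\cH_n\subseteq\cH_k$ for $k\le n$, letting $n\to\infty$ and then $n_0\to\infty$ shows that $\E\Phi(\bS_n,\cH_n)\to0$.

\emph{Step 2: a nonnegative representation.} By monotone convergence, choose a finite $\cH_n'\subseteq\cH_n$ such that
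\begin{equation}\label{eq:finite}
\Pr\{\Phi(\tilde\bS_n,\cH_n)>\Phi(\tilde\bS_n,\cH_n')+1/n\}\le1/n.
\end{equation}
Choose a partition $\Pi_n$ on whose cells every $h\in\cH_n'$ oscillates by at most $1/n$, and which resolves both $(Z_i)_{i\le n}$ and $(\tilde Z_i)_{i\le n}$ with probability at least $1-n^{-2}$. Pick a point $x_A$ in each cell $A$, and define
\[
\phi_n(u):=\E\max_{h\in\cH_n'}\Big|\sum_{A\in\Pi_n}\gamma_Au_Ah(x_A)\Big|,\qquad u\in\mathbb R^{\Pi_n}.
\]
This seminorm is invariant under sign changes of the coordinates, and is at most one on each coordinate vector. Take a supporting linear functional at $u\ge0$ and replace its coefficients by their absolute values. This shows that
\[
\phi_n(u)=\max_{t\in T_n}\langle t,u\rangle,\qquad
T_n:=\{t\in[0,1]^{\Pi_n}:\langle t,v\rangle\le\phi_n(v)\text{ for all }v\ge0\}.
\]
Let $\cG_n'$ be a countable dense subset of $T_n$, viewed as functions constant on cells. If the atoms of a finitely supported $\mu$ lie in distinct cells, then
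\begin{equation}\label{eq:rep}
\big|\|\mu\|_{\cG_n'}-\Phi(\mu,\cH_n')\big|\le\mu(\cX)/n.
\end{equation}

\emph{Step 3: transfer.} The classes $\cG_m:=\bigcup_{n\ge m}\cG_n'$ decrease. Outside an event of probability at most $\sum_{n\ge m}n^{-2}$, every $\Pi_n$ with $n\ge m$ resolves $Z_1,\ldots,Z_m$. Since $\bS_m(\cX)\le\sqrt m$ and $\cH_n'\subseteq\cH_m$ for $n\ge m$, \eqref{eq:rep} then gives
\[
\|\bS_m\|_{\cG_m}\le\Phi(\bS_m,\cH_m)+m^{-1/2}.
\]
The right side is $o_p(1)$ by Step 1. Root contiguity yields $\|\tilde\bS_n\|_{\cG_n'}=o_p(1)$. By \eqref{eq:finite} and \eqref{eq:rep}, $\Phi(\tilde\bS_n,\cH_n)=o_p(1)$. Jensen's inequality gives
\[
\E_\varepsilon\sup_{h\in\cH_n}\Big|n^{-1/2}\sum_i\varepsilon_ih(\tilde Z_i)\Big|\le\sqrt{\pi/2}\,\Phi(\tilde\bS_n,\cH_n).
\]
By Lemma~\ref{lem:mom}(i), the conditional mean of the left side is $o_p(1)$. This is (T).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
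Let $P$ be atomless and $Q_n$ universally consistent.

\emph{Step 1: weak consistency.} Given a Borel set $A$ with $P(A)<1$, split $A^c$ into sets $B$ and $C$ of positive probability. Apply \eqref{eq:cov} to $\{\ind_A,\ind_B,\ind_C\}$. The products $Q_n(A)Q_n(B)$, $Q_n(A)Q_n(C)$ and $Q_n(B)Q_n(C)$ converge in probability to the corresponding products for $P$. Multiplying the first two and dividing by the third gives $Q_n(A)\to P(A)$ in probability. Complements cover the case $P(A)=1$. Thus $(Q_n-P)h=o_p(1)$ for every bounded Borel $h$.

\emph{Step 2: construction of a class.} Suppose that root contiguity fails for $(\cG_n)$. Since $\bS_n=\sqrt n\,\bP_n$ almost surely, Lemma~\ref{lem:mom}(i) gives $a_n:=\E\|\bS_n\|_{\cG_n}\to0$. There are $\eta\in(0,1)$, integers $n_j\uparrow\infty$ and finite classes $\cG_j'\subseteq\cG_{n_j}$ such that
\[
a_{n_j}\le4^{-j},\qquad\Pr\{\|\tilde\bS_{n_j}\|_{\cG_j'}>\eta\}>\eta.
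\]
Fix a set $B$ with $P(B)=1/2$. Choose a partition $\Pi_j$ refining $\{B,B^c\}$ such that:
\begin{itemize}
\item every $g\in\cG_j'$ oscillates by at most $1/n_j$ on each cell;
\item the resample of size $n_j$ is resolved with probability at least $1-1/n_j$;
\item all cell probabilities are at most $\kappa_j$, where $\sqrt{2n_j}\,\kappa_j^{1/4}\le2^{-j}$.
\end{itemize}
Let $\cF_j$ consist of the functions $f$ that are constant on the cells of $\Pi_j$ and satisfy
\[
|f|\le g\text{ for some }g\in\cG_j',\qquad\sum_{A\in\Pi_j}|f(A)|\le\sqrt{n_j}.
\]
Put $\cF:=\bigcup_j\cF_j$. Each $\cF_j$ is finite-dimensional, so passing to a countable dense subset that contains zero changes none of the suprema below.

\emph{Step 3: the class is Donsker.} Fix a sample size $m$. The classes $\cF_j$ with $n_j\ge m$ are all dominated by members of $\cG_m$. Together they contribute at most $a_m$ to $m^{-1/2}R_m(P,\cdot)$. Now let $n:=n_j<m$. Averaging over subsamples gives $\E\|\bP_m\|_{\cG_n}\le\E\|\bP_n\|_{\cG_n}=a_n/\sqrt n$. This bound and Lemma~\ref{lem:sparse}(i) give
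\[
\frac{R_m(P,\cF_j)}{\sqrt m}\le\min\Big\{a_n\sqrt{\frac mn},\ \sqrt{\frac nm}+2^{-j}\Big\}\le\sqrt{a_n}+2^{-j}\le2^{1-j}.
\]
Hence $m^{-1/2}R_m(P,\bigcup_{j\ge J}\cF_j)\le a_m+2^{2-J}$. By Lemma~\ref{lem:sparse}(ii), $\cF$ is $P$-Donsker.

\emph{Step 4: contradiction.} Let $n=n_j\to\infty$. We have $0\in\cF$ and $\sup_{f\in\cF_j}Pf^2\le a_n/\sqrt n\to0$. So \eqref{eq:cae} and Lemma~\ref{lem:mom}(i) give $\Delta_j:=\E[\|\tilde\bG_n\|_{\cF_j}\mid\cO]=o_p(1)$. If $f\in\cF_j$, then $u:=f\ind_B\in\cF_j$, and Lemma~\ref{lem:mom}(ii) gives
\[
Q_n(B^c)(Q_nu)^2\le\Var_{Q_n}(u)\le2\Delta_j^{2/3}.
\]
The same holds with $B$ and $B^c$ exchanged. By Step 1, $\|Q_n\|_{\cF_j}=o_p(1)$. Therefore \eqref{eq:sym} yields
\begin{equation}\label{eq:small}
n^{-1/2}R_n(Q_n,\cF_j)\le2\Delta_j+\|Q_n\|_{\cF_j}=o_p(1).
\end{equation}

On the other hand, with probability at least $\eta-1/n$, the resample is resolved and $\tilde\bS_ng>\eta$ for some $g\in\cG_j'$. On this event, let $\underline g$ be the cellwise infimum of $g$. Then $v:=\tilde\bS_n\underline g\ge\eta-n^{-1/2}$, which is positive for large $j$. Put $w_x:=n^{-1/2}\sum_{i:\tilde Z_i=x}\varepsilon_i$. Define $f$ to equal $\operatorname{sgn}(w_x)\underline g(x)/(1\vee v)$ on the cell of each resampled value $x$, and zero on all other cells. Every atom of $\tilde\bS_n$ has mass at least $n^{-1/2}$, so
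\[
\sum_A|f(A)|\le\frac{\sqrt n\,v}{1\vee v}\le\sqrt n .
\]
Thus $f\in\cF_j$. Khintchine's inequality gives $\E_\varepsilon|w_x|\ge\tilde\bS_n(\{x\})/\sqrt3$, and so
\[
\E_\varepsilon\sup_{f\in\cF_j}\Big|n^{-1/2}\sum_i\varepsilon_if(\tilde Z_i)\Big|\ge\frac{1\wedge v}{\sqrt3}\ge\frac{\eta-n^{-1/2}}{\sqrt3}.
\]
By \eqref{eq:small} and the conditional Markov inequality, the left side is $o_p(1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Each marginal of $Q_n$ converges weakly in probability, and hence so does their product. Also, $Q_n$ is the conditional expectation of $\bP_n$ given all its one-dimensional marginals. The stated inequality follows from Jensen's inequality.

Choose $d_n$ with $n^22^{-d_n}\le n^{-4}$. Partition $\cX$ according to the first $d_n$ binary digits of the first $n^2$ coordinates. Call two cells \emph{linked} if these digits agree in at least one of these coordinates. Let $\cG_n'$ be the finite class of indicators of unions of pairwise linked cells, and put $\cG_m:=\bigcup_{n\ge m}\cG_n'$.

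Two data points lie in linked cells at level $n$ with probability at most $n^{-4}$. So $\|\bS_m\|_{\cG_m}=m^{-1/2}$ outside an event of probability at most $m^2\sum_{n\ge m}n^{-4}\to0$. Two resampled points fail to lie in linked cells with probability at most $(1-1/n)^{n^2}\le e^{-n}$. So $\|\tilde\bS_n\|_{\cG_n}\ge1$ with probability tending to one. Root contiguity fails, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:excess}}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
(i) We verify (T), and omit $\cH_n$ from the notation. By Lemma~\ref{lem:pois}, for every integer $L$,
\[
R_n(Q_n)\le2L\,\Psi(n\bP_nK_n)+2n\,e_L(Q_n\mid\bP_nK_n).
\]
It is therefore enough to show that $\E\Psi(n\bP_nK_n)=o(\sqrt n)$.

A Poisson process of intensity $n\bP_nK_n$ consists of $n$ clusters. The $j$th has $\nu_j\sim{\rm Poisson}(1)$ points $Y_{j1},Y_{j2},\ldots$, drawn from $K_n(Z_j,\cdot)$. Put $p_l:=\Pr(\nu_1\ge l)$. Then $\sum_{l\ge1}p_l=1$ and $\sum_{l\ge1}\sqrt{p_l}<\infty$. Unconditionally, the layer $\{Y_{jl}:\nu_j\ge l\}$ is an i.i.d.\ sample from $PK_n$ of independent ${\rm Bin}(n,p_l)$ size. Since $p_l\le1-e^{-1}$, we have $1-p_l\ge e^{-2p_l}$. So this size is stochastically smaller than ${\rm Poisson}(2np_l)$. Summing over layers and using Lemma~\ref{lem:pois},
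\begin{equation}\label{eq:layers}
\E\Psi(n\bP_nK_n)\le\sum_{l\ge1}\Psi(2np_lPK_n)\le2L\sum_{l\ge1}\Psi(np_lP)+2n\,e_L(PK_n\mid P).
\end{equation}

For fixed $l$, $\Psi(np_lP)\le2R_n(P)=o(\sqrt n)$. Let $A:=\sup_kk^{-1/2}R_k(P,\cH_k)<\infty$. Then $R_k(P,\cH_n)\le A\sqrt k$ for $k\le n$, because the classes decrease. For $k>n$, $R_k(P,\cH_n)\le Ak/\sqrt n$ by \eqref{eq:mono}. Hence $n^{-1/2}\Psi(np_lP)\le A(\sqrt{p_l}+p_l)$. By dominated convergence, the last sum in \eqref{eq:layers} is $o(\sqrt n)$. Divide by $\sqrt n$, and let $n\to\infty$ and then $L\to\infty$.

(ii) Suppose that $PK_n\preceq P$ fails. Then there are $\eta>0$, integers $n_j\uparrow\infty$ and sets $A_j$ with
\[
PK_{n_j}(A_j)>2^jP(A_j)+\eta/\sqrt{n_j}.
\]
Put $g_j:=\eta\ind_{A_j}/\{\sqrt{n_j}\,PK_{n_j}(A_j)\}$. This function takes values in $[0,1]$ and satisfies $\sqrt{n_j}\,PK_{n_j}g_j=\eta$ and $\sqrt{n_j}\,Pg_j\le\eta2^{-j}$. The classes $\cG_m:=\{g_j:n_j\ge m\}$ decrease, and $\E\|\bS_m\|_{\cG_m}\le\eta\sum_{j:n_j\ge m}2^{-j}\to0$. By Theorem~\ref{thm:main}, $\tilde\bS_ng_j=o_p(1)$ along $n=n_j$.

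Let $Q_n^c$ be the atomless part of $Q_n$. Resampled points outside the atoms of $Q_n$ are almost surely untied. So Lemma~\ref{lem:mom}(i) gives $\sqrt n\,Q_n^cg_j\le\E[\tilde\bS_ng_j\mid\cO]=o_p(1)$. Since $\bP_nK_n$ is atomless,
\[
\bP_nK_ng_j\le LQ_n^cg_j+e_L(\bP_nK_n\mid Q_n)\quad\text{for every }L.
\]
Hence $\sqrt n\,\bP_nK_ng_j=o_p(1)$. But this nonnegative variable has mean $\eta$ and variance at most one, which contradicts Lemma~\ref{lem:mom}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
A nonrandom law equals $\bP_nK_n$ with $K_n(z,\cdot)=Q_n$. In both cases, $Q_nh$ has mean $\bar Q_nh=PK_nh$ and variance at most $\|h\|_\infty^2/n$. So weak consistency of $Q_n$ is equivalent to weak convergence of $\bar Q_n$ to $P$. Now apply Theorems~\ref{thm:main} and~\ref{thm:excess}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hell}]
Take $K_n(z,\cdot)=P$ in Theorem~\ref{thm:excess}(i). Part (i) follows from \eqref{eq:hell}. For (ii), write $q_n=dQ_n/dP$. On the event $\|q_n\|_{L^{s_n}(P)}\le C$, with $C\ge1$ and $L=Ce^{1/c}$,
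\[
e_L(Q_n\mid P)\le L^{1-s_n}Pq_n^{s_n}\le Le^{-s_n/c}\le L/n.
\]
Thus $Q_n\preceq P$.

For sharpness, put $L_n:=n^{1/(2s_n)}\to\infty$, choose $A_n$ with $P(A_n)=n^{-1/2}/L_n$, and let
\[
Q_n:=(1-n^{-1/2})P+n^{-1/2}P(\cdot\mid A_n).
\]
Then $\dH^2(Q_n,P)\le\dTV(Q_n,P)\le n^{-1/2}$ and $\|q_n\|_{L^{s_n}(P)}\le1+L_nP(A_n)^{1/s_n}\le2$. However, $\sqrt n\,e_L(Q_n\mid P)\ge1-L/L_n\to1$ for each $L$. Apply Corollary~\ref{cor:exact}.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:donsker}}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Rescale so that $|f|\le1/4$ on $\cF$. Fix $\delta_m\downarrow0$ and a positive integer $l$. Put $\cH:=\cF_{\delta_m}$ and $n:=4lm$, and let $m\to\infty$. We use the bootstrap of size $n$ to control the empirical process of size $m$.

By \eqref{eq:cae}, Lemma~\ref{lem:mom}(i) and \eqref{eq:sym}, $R_n(Q_n,\cH^{Q_n})=o_p(\sqrt n)$. Let $E_n$ be the event in \eqref{eq:rev}. On $E_n$, Lemma~\ref{lem:pois} gives
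\begin{equation}\label{eq:thin}
\Psi\big((n/l)\bP_nK_n,\cH^{Q_n}\big)\le L\sqrt n/l+o_p(\sqrt n).
\end{equation}
Given $\cO$, draw independent $Y_j\sim K_n(Z_j,\cdot)$ and independent $\beta_j\sim{\rm Bernoulli}(1-e^{-1/l})$. Keep only the first point of each nonempty Poisson cluster. This shows that the left side of \eqref{eq:thin} is at least
\[
\E\Big[\sup_{h\in\cH}\Big|\sum_{j\le n}\beta_j\varepsilon_j\{h(Y_j)-Q_nh\}\Big|\ \Big|\ \cO\Big].
\]
To remove the random centering, define
\[
U:=\E_\varepsilon\sup_{h\in\cH}\Big|\sum_{j\le n/2}\beta_j\varepsilon_j\{h(Y_{2j})-h(Y_{2j-1})\}\Big|.
\]
Add and subtract $Q_nh$, and separate even and odd indices. This gives $\E[U\mid\cO]\le2L\sqrt n/l+o_p(\sqrt n)$ on $E_n$.

Unconditionally, the $Y_j$ are i.i.d.\ with law $PK_n$. Lemma~\ref{lem:mom}(iii) gives $\Var(\E[U\mid\cO])\le\Var U\le\E U$. If $\E U>5L\sqrt n/l$ along a subsequence, Chebyshev's inequality would give $\E[U\mid\cO]>2.5L\sqrt n/l$ with probability tending to one along it. This contradicts $\liminf\Pr(E_n)>0$. So $\E U\le5L\sqrt n/l$ for all large $m$.

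Integrating out the $Y_{2j-1}$ gives $\E U\ge\E R_M(PK_n,\cH^{PK_n})$, where $M\sim{\rm Bin}(2lm,1-e^{-1/l})$. Since $\E M\ge2(1-e^{-1})m>1.2m$, we have $\Pr(M\ge m)\ge1/2$ for large $m$. Thus
\[
R_m(PK_n,\cH^{PK_n})\le10L\sqrt n/l=20L\sqrt{m/l}.
\]
By Lemma~\ref{lem:pois} and the second condition in \eqref{eq:rev}, for large $m$,
\[
R_m(P,\cH^{PK_n})\le4L\,R_m(PK_n,\cH^{PK_n})+2m\,e_L(P\mid PK_n)\le82L^2\sqrt{m/l}.
\]
Now \eqref{eq:sym} gives $\limsup_m\E\|\bG_m\|_{\cF_{\delta_m}}\le164L^2/\sqrt l$. As $l$ and $(\delta_m)$ are arbitrary, $\bG_m$ is asymptotically $\rho$-equicontinuous. Tightness of $\bG_P$ makes $(\cF,\rho)$ totally bounded, so $\cF$ is $P$-Donsker \citep[Theorem~1.5.7 and Example~1.5.10]{vw}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $b_n\le n^{1/4}$. Take disjoint sets $A_j$, $j\ge1$, with $P(A_j)=2^{-j}$. Let $\Pi_j$ refine $\{A_j,A_j^c\}$, with cell probabilities at most $\kappa_j:=2^{-8j-2}$. Let $\cF_j$ consist of the rational-valued functions constant on the cells of $\Pi_j$ with $|f|\le\ind_{A_j}$ and $\sum_A|f(A)|\le2^j$. Put $\cF:=\bigcup_j\cF_j$.

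Take $m=4^j$. With probability tending to one, the $m$ data points lie in distinct cells of $\Pi_j$, and at least $2^{j-1}$ of them fall in $A_j$. The indicator $f$ of $2^{j-1}$ occupied cells in $A_j$ then belongs to $\cF_j$, and $\bG_mf\ge1/2-2^{2j-1}\kappa_j\ge1/4$. Since $0\in\cF$ and $\sup_{\cF_j}Pf^2\le2^{-j}$, the class $\cF$ is not Donsker.

Let $D_n$ be the union of the $A_j$ with $2^j\ge2\sqrt n/b_n$, so that $P(D_n)\le b_n/\sqrt n$. Put $Q_n:=P(\cdot\mid D_n^c)$ if $P(D_n)\le1/2$, which holds for large $n$, and $Q_n:=P$ otherwise. Then $\dTV(Q_n,P)\le b_n/\sqrt n$ and $Q_n\le2P$. For large $n$, $R_n(Q_n,\cF_j)=0$ whenever $A_j\subseteq D_n$. For the other $j$, Lemmas~\ref{lem:pois} and~\ref{lem:sparse}(i) give
\[
R_n(Q_n,\cF_j)\le8R_n(P,\cF_j)\le8(2^j+2^{-j}\sqrt n).
\]
Summing, $n^{-1/2}R_n(Q_n,\bigcup_{j\ge J}\cF_j)\le8(4/b_n+2^{1-J})$. By Lemma~\ref{lem:sparse}(ii), $Q_n$ is consistent for $\cF$.
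\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Rescale so that $|f|\le1/4$ on $\cF$. Put $k:=\lceil nr_n\rceil$, so that $k\le2nr_n=o(n)$. Clearly (i) implies (ii).

Assume (iii), and let $\dH^2(Q_n,P)=O_p(r_n)$. Then $\dTV(Q_n,P)=o_p(1)$, which gives \eqref{eq:cov}. Fix $\delta_n\downarrow0$ and put $\cH_n:=(\cF_{\delta_n})^P$. As in the proof of Lemma~\ref{lem:T}, $R_n(P,\cH_n)=o(\sqrt n)$. Also $\cR_{\cH_n}(k)\le2\cR_\cF(k)+\sqrt k=o(\sqrt n)$. By \eqref{eq:hell}, $Q_n\le2P+\nu_n$ for a measure $\nu_n$ of mass $O_p(r_n)$. Splitting points into blocks of size $k$ gives $\cR_{\cH_n}(j)\le(1+j/k)\cR_{\cH_n}(k)$ for every $j$. Therefore
\[
\Psi(nQ_n,\cH_n)\le2\Psi(nP,\cH_n)+\{1+n\nu_n(\cX)/k\}\cR_{\cH_n}(k)=o_p(\sqrt n).
\]
Lemma~\ref{lem:pois} and \eqref{eq:sym} now give \eqref{eq:cae}, which proves (i).

Assume (ii). Choose points $x_1,\ldots,x_k$ that attain at least half of the supremum defining $\cR_\cF(k)$, and let $Q_n:=(1-r_n)P+(r_n/k)\sum_i\delta_{x_i}$. Choose $\delta_n\downarrow0$ so slowly that $\cF$ is covered by $J_n=o(\sqrt{n/k})$ open $\rho$-balls of radius $\delta_n$ with centers in $\cF$. Put $\cH:=\cF_{\delta_n}$. Consistency, Lemma~\ref{lem:mom}(i) and \eqref{eq:sym} give $R_n(Q_n,\cH^{Q_n})=o(\sqrt n)$.

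A Poisson process of intensity $nQ_n$ contains independent clusters at $x_1,\ldots,x_k$. Each is nonempty with probability $1-e^{-nr_n/k}\ge1-e^{-1/2}>1/3$. Keep one point from each nonempty cluster and apply Jensen's inequality to the indicators of being nonempty. This gives
\[
\E\sup_{h\in\cH}\Big|\sum_{i\le k}\varepsilon_ih(x_i)\Big|\le3\Psi(nQ_n,\cH^{Q_n})+\sqrt k=o(\sqrt n).
\]
The centers of the balls contribute at most $J_n\sqrt k=o(\sqrt n)$. This proves (iii).

For the last assertion, $\dTV(Q_n,P)=o_p(1)$ implies $\dH^2(Q_n,P)=O_p(r_n)$ for some admissible $r_n$. If $\cR_\cF(k)=O(\sqrt k)$, then (iii) holds for every such sequence. Otherwise there are $k_j$ with $\cR_\cF(k_j)^2/k_j\to\infty$. After passing to a subsequence, $n_j:=\lfloor\cR_\cF(k_j)^2\rfloor$ is increasing and exceeds $k_j$. Set $r_{n_j}:=k_j/n_j$, and $r_n:=1/n$ for all other $n$. Then (iii) fails, and hence so does (ii).
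\end{proof}

\section{Proofs of the application results}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Take $K_n(z,\cdot)=PN_{\tau_n}$ under the first alternative and $K_n=N_{\tau_n}$ under the second. In both cases the kernels are atomless and $PK_n=PN_{\tau_n}$ converges weakly to $P$. As in the proof of Corollary~\ref{cor:exact}, $\bP_nK_n$ is weakly consistent, and hence so is $Q_n$. By \eqref{eq:hell}, $Q_n\preceq\bP_nK_n$ and $\bP_nK_n\preceq Q_n$. The criterion follows from Theorem~\ref{thm:excess}.

(i) The density of $PN_\tau$ is at most $e^{p\tau}$. So, for $L\ge2$ and small $\tau$, $e_L(PN_\tau\mid P)$ equals the mass of $PN_\tau$ outside the cube. The noise has standard deviation of order $\sqrt\tau$, so this mass is of exact order $\sqrt\tau$. The criterion becomes $n\tau_n\to0$.

(ii) Here $PN_\tau={\rm N}(0,\sigma^2(1+v))$, where $v=(1-e^{-2\tau})(\sigma^{-2}-1)$ is of exact order $\tau$. Under $PN_\tau$, the likelihood ratio with respect to $P$ is $\Lambda=(1+v)^{-1/2}e^{vW^2/2}$, with $W$ standard normal. Since $e_L(PN_\tau\mid P)=\E(1-L/\Lambda)^+$,
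\[
\tfrac12\Pr(\Lambda>2L)\le e_L(PN_\tau\mid P)\le\Pr(\Lambda>L).
\]
For fixed $L>1$, $\log\Pr(\Lambda>L)\sim-(\log L)/v$ as $v\to0$. If $\tau_n\log n$ is bounded, then $\sqrt n\,e_L\to0$ for large $L$. If $\tau_n\log n\to\infty$ along a subsequence, then $\sqrt n\,e_L\to\infty$ along it for every $L$.
\end{proof}

\section{Auxiliary lemmas}

The first lemma collects standard facts. Part (iii) is the self-bounding property of conditional Rademacher averages \citep{blm}.

\begin{lemma}[Moment bounds]\label{lem:mom}
\leavevmode
\begin{enumerate}
\item[(i)] Let $V_n\ge0$ have conditional variance at most $C$ given $\cO$. Then $V_n=o_p(1)$ if and only if $\E[V_n\mid\cO]=o_p(1)$. The variance condition holds if $V_n$ is a function of $n$ conditionally independent variables, each of which can change it by $O(n^{-1/2})$. The same statements hold without conditioning.
\item[(ii)] Let $Y=n^{-1/2}\sum_{i\le n}\xi_i$, where the $\xi_i$ are i.i.d.\ and centered, with $|\xi_i|\le2$ and $\E\xi_i^2\le1$. Then $\E Y^2\le2(\E|Y|)^{2/3}$.
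\item[(iii)] Let the $\xi_j$ be independent, let $\cH$ be a class bounded by one, and put $U=\E_\varepsilon\sup_{h\in\cH}|\sum_j\varepsilon_jh(\xi_j)|$. Then $\Var U\le\E U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) One direction is Markov's inequality. For the other, put $\mu_n=\E[V_n\mid\cO]$. The Paley--Zygmund inequality gives $\Pr(V_n>\mu_n/2\mid\cO)\ge\mu_n^2/\{4(\mu_n^2+C)\}$. The variance condition follows from the Efron--Stein inequality.

(ii) H\"older's inequality gives $\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$, and $\E Y^4\le7$.

(iii) By monotone convergence, we may take $\cH$ finite and symmetric. Let $h^*$ be a maximizer for given signs. Dropping the $j$th term lowers $U$ by some $d_j$ with $0\le d_j\le\E_\varepsilon[\varepsilon_jh^*(\xi_j)]\le1$. Thus $\sum_jd_j^2\le\sum_jd_j\le U$, and the Efron--Stein inequality applies.
\end{proof}

The next lemma adds an excess-mass term to the comparison under domination in Lemma~D.4 of \citet{lh}. Its proof uses Poissonization, as does the classical proof of the Gin\'e--Zinn theorem \citep[Section~3.6]{vw}.

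\begin{lemma}[Poisson comparison]\label{lem:pois}
Let $\cH$ be bounded by one. Then $\Psi(\cdot,\cH)$ is nondecreasing and subadditive. For probability measures $\mu,\nu$, a positive integer $L$ and $s>0$,
\[
\tfrac12R_n(\mu,\cH)\le\Psi(n\mu,\cH)\le2R_n(\mu,\cH),\qquad
\Psi(s\mu,\cH)\le L\Psi(s\nu,\cH)+s\,e_L(\mu\mid\nu).
\]
\end{lemma}

\begin{proof}
Monotonicity and subadditivity follow from superposition of Poisson processes. Also, $\Psi(\lambda,\cH)\le\lambda(\cX)$ for every finite measure $\lambda$. Since $\mu\le L\nu+(\mu-L\nu)^+$, the last inequality follows.

The sequence $R_k=R_k(\mu,\cH)$ is nondecreasing, and averaging over subsamples shows that $R_k/k$ is nonincreasing. Hence
\begin{equation}\label{eq:mono}
\frac{k\wedge n}{n}R_n\le R_k\le\frac{k\vee n}{n}R_n.
\end{equation}
Take expectations with $k\sim{\rm Poisson}(n)$, and use $\E(k-n)^+=\E(n-k)^+\le\sqrt n/2$.
\end{proof}

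\begin{lemma}[Transfer implies universal consistency]\label{lem:T}
If $Q_n$ is weakly consistent and satisfies {\rm(T)}, then it is universally consistent.
\end{lemma}

\begin{proof}
Let $\cF$ be $P$-Donsker, rescaled so that $|f|\le1/4$. For $\delta_n\downarrow0$, the classes $\cH_n:=(\cF_{\delta_n})^P$ decrease and $\|\bG_n\|_{\cH_n}=o_p(1)$. Lemma~\ref{lem:mom}(i) and \eqref{eq:sym} give $R_n(P,\cH_n)=o(\sqrt n)$. Then (T) and \eqref{eq:sym} give \eqref{eq:cae}.

Next let $h$ be Borel with $|h|\le1/2$. Choose continuous $h_k$ with $|h_k|\le1/2$ and $\|h-h_k\|_{L^2(P)}\le2^{-k}$. Let $k_n\uparrow\infty$ so slowly that $(Q_n-P)h_{k_n}=o_p(1)$. The classes $\{h-h_k:k\ge k_n\}$ decrease, and their Rademacher averages $R_n(P,\cdot)$ are at most $2^{1-k_n}\sqrt n$. By (T) and Lemma~\ref{lem:mom}(ii), $Q_n(h-h_{k_n})^2=o_p(1)$. Hence $(Q_n-P)h=o_p(1)$, which gives \eqref{eq:cov}.
\end{proof}

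\begin{lemma}[Sparse classes]\label{lem:sparse}
\leavevmode
\begin{enumerate}
\item[(i)] Let the cells of a partition $\Pi$ have $P$-probability at most $\kappa$. If every $f\in\cH$ is constant on cells and satisfies $\sum_{A\in\Pi}|f(A)|\le s$, then $R_m(P,\cH)\le s(1+\sqrt{2m}\,\kappa^{1/4})$.
\item[(ii)] Let $\cF=\bigcup_j\cF_j$ be a class such that, for each $j$, the members of $\cF_j$ are constant on the cells of one partition. Let $\mu_n$ be nonrandom laws with $\dTV(\mu_n,P)\to0$. If
\[
\lim_{J\to\infty}\limsup_{n\to\infty}n^{-1/2}R_n\Big(\mu_n,\bigcup_{j\ge J}\cF_j\Big)=0,
\]
then $\bG_P$ is tight and $\bG_n^{\mu_n}$ converges weakly to it in $\ell^\infty(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N_A$ be the number of sample points in $A$, and let $Y_A$ be the sum of their signs. The supremum is at most $s\max_A|Y_A|$, and
\[
\max_A|Y_A|\le1+\Big(\sum_AY_A^4\ind\{N_A\ge2\}\Big)^{1/4}.
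\]
For $N_A\ge2$, $\E[Y_A^4\mid N_A]=3N_A^2-2N_A\le4N_A(N_A-1)$. Moreover, $\sum_A\E N_A(N_A-1)\le m^2\kappa$. Jensen's inequality completes the proof.

(ii) The finite-dimensional distributions converge by the Lindeberg theorem. For fixed $J$, the functions in $\bigcup_{j<J}\cF_j$ are constant on the $d$ cells of a common partition. For two such functions,
\[
|\bG_n^{\mu_n}(f-g)|\le\|f-g\|_\infty\sum_A|\bG_n^{\mu_n}\ind_A|,
\]
and the sum has mean at most $\sqrt d$. So this part of $\cF$ splits into finitely many sets on which the oscillation is as small as we wish. By \eqref{eq:sym}, the oscillation on the one remaining set $\bigcup_{j\ge J}\cF_j$ is asymptotically small when $J$ is large. The finite-partition criterion for asymptotic tightness \citep[Theorems~1.5.4 and~1.5.6]{vw} gives the conclusion.
\end{proof}

\end{document}
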